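# A short proof of well-posedness for the stochastic constrained Navier–Stokes equations on $\mathbb T^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brzeźniak and Dhariwal proved that the energy-constrained Navier–Stokes equations on $\mathbb T^2$, with Stratonovich transport noise along constant vectors, have a pathwise unique strong solution. We give a short, self-contained proof. Itô's product rule, applied to each Fourier coefficient, shows that the solutions are exactly the Brownian translates of solutions of the deterministic equation. We then solve that equation by elementary means. The proof also removes the smallness assumption on the noise and gives bounds that hold on every path.

## 1. The theorem

Let $\mathbb T^2=\mathbb R^2/(2\pi\mathbb Z)^2$. Let $H$ be the space of mean-zero, divergence-free fields in $L^2(\mathbb T^2;\mathbb R^2)$, with norm $|\cdot|$ and inner product $\langle\cdot,\cdot\rangle$. Let $\Pi$ be the orthogonal projection onto $H$. Put $V=H\cap H^1$, with norm $\|f\|=|\nabla f|$, and let $A=-\Delta$ on $D(A)=H\cap H^2$. Define
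$$F(f)=-Af-\Pi(f\cdot\nabla f)+\|f\|^2f .$$

Fix $T>0$, $u_0\in V$ and vectors $c_1,\dots,c_m\in\mathbb R^2$. The operators $C_j=c_j\cdot\nabla$ map $V$ into $H$, so $\Pi C_j=C_j$. Let $W$ be an $\mathbb R^m$-valued Wiener process on a filtered probability space. The equation is
$$du=F(u)\,dt+\sum_{j=1}^m C_ju\circ dW_j,\qquad u(0)=u_0. \tag{1}$$

Let $\mathcal E$ be the set of weakly continuous paths $[0,T]\to V$ that belong to $L^2(0,T;D(A))$. Each such path is bounded in $V$. Following [1], a **solution** of (1) is a progressively measurable $V$-valued process $u$, with almost all paths in $\mathcal E$, such that for all $t\in[0,T]$ and $\phi\in V$, almost surely
$$\langle u(t),\phi\rangle=\langle u_0,\phi\rangle+\int_0^t\Big\langle F(u)+\tfrac12\sum_jC_j^2u,\phi\Big\rangle ds+\sum_j\int_0^t\langle C_ju,\phi\rangle\,dW_j. \tag{2}$$

In [1] solutions are called $D(A)$-valued. Since $u_0$ need not lie in $D(A)$, this is understood for almost every $t$. The process $u\mathbf 1_{\{u\in D(A)\}}$ is automatically progressively measurable in $D(A)$, because Borel subsets of $D(A)$ are Borel in $V$.

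We compare (1) with the deterministic problem
$$v\in\mathcal E,\qquad v(t)=u_0+\int_0^tF(v(s))\,ds\quad\text{in }H,\quad 0\le t\le T. \tag{3}$$

**Theorem.** *Let $c_1,\dots,c_m\in\mathbb R^2$ be arbitrary. Let $u_0\in V$ satisfy $|u_0|\le1$, and put $R=\|u_0\|$. Then (3) has a unique solution $v$. For every filtered probability space and every Wiener process $W$ on it,*
$$u(t,x)=v\Big(t,\;x+\sum_{j=1}^mc_jW_j(t)\Big) \tag{4}$$
*is a solution of (1), and every solution of (1) is indistinguishable from it. Its paths belong to $C([0,T];V)$ and satisfy*
$$\sup_{t\le T}\|u(t)\|\le R,\qquad \int_0^T|Au|^2\,dt\le\tfrac12R^2+TR^4. \tag{5}$$
*If $|u_0|=1$, then $|u(t)|=1$ for all $t$.*

In particular, (1) has a pathwise unique strong solution, and
$$\mathbb E\Big[\sup_{t\le T}\|u(t)\|^2+\int_0^T|u(t)|_{D(A)}^2\,dt\Big]<\infty .$$
Uniqueness in law also follows, since (4) expresses every solution as the same function of its driving Wiener process.

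## 2. Previous work and what is new

**The stochastic equation.** Brzeźniak and Dhariwal [1, Theorem 3.8] proved existence of a pathwise unique strong solution with the moment bound above; see also [3]. Their standing assumptions are $\max_j|c_j|<1$ and $u_0\in V$ with $|u_0|=1$. The normalisation of $u_0$ is not repeated in the statement of their theorem, but Remark 1 below shows that the result fails for $|u_0|>1$.

Theirs is the only earlier proof I know. It uses stochastic Galerkin approximations, higher moment estimates, tightness in a non-metrizable space, the Jakubowski–Skorokhod theorem, martingale representation, a weighted Itô formula for uniqueness, and an infinite-dimensional Yamada–Watanabe theorem. Manna and Panda [4] treat a version with Lévy noise.

**The deterministic equation.** Brzeźniak, Dhariwal and Mariani [2] solved (3) for $|u_0|=1$, using a truncated fixed-point argument and the fact that $\|v(t)\|$ does not increase. Satpathi [5] and Mohan [6] gave Galerkin proofs, with forcing, based on Aubin–Lions compactness. I use the monotonicity idea of [2] and the observation in [5] that unnormalised Galerkin approximations stay in the unit ball of $H$. Both are proved below.

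**The change of variables.** Removing Stratonovich noise by composing with its flow is a classical idea of Doss, Sussmann and Kunita [7–9]. For fluid equations with transport noise it is discussed, for example, in [10] and [11, §5.1.4].

**What is new.** This paper proves that (1) and (3) are equivalent in the full solution class of [1], and uses this to give an elementary proof of the theorem. One application of the product rule in each direction replaces all the probabilistic steps listed above.

No existence or uniqueness theorem for a PDE or SPDE is quoted. Beyond basic integration, Hilbert space and ODE theory, the proof uses only Fourier series, the Arzelà–Ascoli theorem, Gronwall's lemma and scalar Itô calculus.

The conclusion is also stronger than in [1]. The vectors $c_j$ are arbitrary, the bounds (5) are pathwise and independent of the noise, and the solution is given by formula (4).

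## 3. Elementary facts

Let $P_n$ be the projection of $H$ onto the Fourier modes $|k|\le n$. It commutes with $A$. For $f\in D(A)$, Fourier series and the Cauchy–Schwarz inequality give
$$|f|\le\|f\|\le|Af|,\qquad \|f\|^2\le|f|\,|Af|,\qquad |f|_{L^\infty}\le\kappa|Af|. \tag{6}$$
Here $\kappa$ is an absolute constant, finite because $\sum_{k\in\mathbb Z^2\setminus\{0\}}|k|^{-4}<\infty$. Hence $F:D(A)\to H$ is continuous, and
$$|F(f)|\le\big(1+\kappa\|f\|+\|f\|^2\big)|Af|. \tag{7}$$
In particular $F(v)\in L^2(0,T;H)$ for every $v\in\mathcal E$, so (2) and (3) make sense.

For $f,g,h\in D(A)$ put $b(f,g,h)=\int(f\cdot\nabla g)\cdot h\,dx$. Integration by parts gives $b(f,g,h)=-b(f,h,g)$, so $b(f,g,g)=0$. Therefore
$$\langle F(f),f\rangle=\|f\|^2\big(|f|^2-1\big). \tag{8}$$

Now let $f\in H$ be smooth, with vorticity $\omega=\partial_1f_2-\partial_2f_1$. Then $Af=(\partial_2\omega,-\partial_1\omega)$ and $\operatorname{curl}(f\cdot\nabla f)=f\cdot\nabla\omega$. Integrating by parts gives $b(f,f,Af)=\int(f\cdot\nabla\omega)\,\omega\,dx=0$. Therefore
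$$\langle F(f),Af\rangle=\|f\|^4-|Af|^2. \tag{9}$$

Finally, the translations $\tau_af=f(\cdot+a)$, $a\in\mathbb R^2$, form a strongly continuous group of isometries of each of $H$, $V$ and $D(A)$, and
$$F(\tau_af)=\tau_aF(f).$$
For a continuous curve $a(t)$, the map $v(t)\mapsto\tau_{a(t)}v(t)$ thus preserves both $C([0,T];V)$ and $\mathcal E$. For weak continuity, use $\langle\tau_av,h\rangle_V=\langle v,\tau_{-a}h\rangle_V$.

## 4. Removing the noise

Put $X_t=\sum_jc_jW_j(t)$.

**Lemma 1.** *Let $u_0\in V$, and let $u$ be a progressively measurable $V$-valued process with almost all paths in $\mathcal E$. Then $u$ solves (1) if and only if almost every path of $v(t)=\tau_{-X_t}u(t)$ solves (3).*

*Proof.* It is enough to require (2) for trigonometric polynomials $\phi\in H$. Indeed, for general $\phi$ we test with $P_n\phi$ and let $n\to\infty$. The non-stochastic terms converge almost surely. The stochastic integrals converge in probability, since $\int_0^T\langle C_ju,\phi-P_n\phi\rangle^2ds\to0$ almost surely.

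For $k\in\mathbb Z^2$ put $\beta_k=k\cdot X$. This is a continuous martingale with quadratic variation $\sigma_kt$, where $\sigma_k=\sum_j(k\cdot c_j)^2$. All fields paired with $\phi$ in (2) lie in $H$, and $C_j$ multiplies the $k$-th Fourier coefficient by $i\,k\cdot c_j$. Thus (2) is equivalent to $u(0)=u_0$ together with
$$d\hat u_k=\widehat{F(u)}_k\,dt+\hat u_k\big(i\,d\beta_k-\tfrac12\sigma_k\,dt\big)\qquad\text{for all }k. \tag{10}$$
Likewise, (3) is equivalent to $v(0)=u_0$ together with
$$d\hat v_k=\widehat{F(v)}_k\,dt\qquad\text{for all }k. \tag{11}$$
In each case one null set serves for all $k$ and $t$, because there are countably many $k$ and all terms of the integrated equations are continuous in $t$.

Fix $k$ and let $Z=e^{i\beta_k}$. Since $u=\tau_Xv$ and $F$ commutes with translations,
$$\hat u_k=Z\hat v_k,\qquad \widehat{F(u)}_k=Z\,\widehat{F(v)}_k .$$
Itô's formula gives
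$$dZ^{\pm1}=Z^{\pm1}\big(\pm i\,d\beta_k-\tfrac12\sigma_k\,dt\big).$$

If (11) holds, then $\hat v_k$ has finite variation, and the product rule for $Z\hat v_k$ gives (10).

Conversely, if (10) holds, the product rule for $Z^{-1}\hat u_k$ gives
$$d\hat v_k=Z^{-1}\Big[\widehat{F(u)}_k\,dt+\hat u_k\big(i\,d\beta_k-\tfrac12\sigma_k\,dt\big)+\hat u_k\big(-i\,d\beta_k-\tfrac12\sigma_k\,dt\big)+\sigma_k\hat u_k\,dt\Big],$$
where the last term comes from the covariation. The terms containing $\hat u_k$ cancel, leaving (11). ∎

## 5. The deterministic equation

**Lemma 2.** *Let $u_0\in V$ with $|u_0|\le1$. Then (3) has exactly one solution. It belongs to $C([0,T];V)$ and satisfies the bounds (5).*

*Proof.* **Uniqueness.** Let $v$ and $z$ be solutions, both bounded by $M$ in $V$, and put $w=v-z$. Note that $v\cdot\nabla v-z\cdot\nabla z=w\cdot\nabla v+z\cdot\nabla w$. By the antisymmetry of $b$ and (6), for almost every $t$,
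$$\begin{aligned}
\tfrac12\tfrac{d}{dt}|w|^2&=-\|w\|^2+b(w,w,v)+\big(\|v\|^2-\|z\|^2\big)\langle v,w\rangle+\|z\|^2|w|^2\\
&\le-\|w\|^2+\big(\kappa|Av|+2M^2\big)\|w\|\,|w|+M^2|w|^2\\
&\le\Big[\tfrac14\big(\kappa|Av|+2M^2\big)^2+M^2\Big]|w|^2 .
\end{aligned}$$
The bracket is integrable in time and $w(0)=0$. Gronwall's lemma gives $w=0$.

**Approximation.** In the finite-dimensional space $P_nH$, consider the polynomial ODE
$$v_n'=P_nF(v_n),\qquad v_n(0)=P_nu_0 .$$
By (8),
$$|v_n(t)|^2-1=\big(|v_n(0)|^2-1\big)\exp\Big(2\int_0^t\|v_n\|^2ds\Big). \tag{12}$$
Hence $|v_n|\le1$, and $v_n$ exists on all of $[0,T]$. By (6) we then have $\|v_n\|^2\le|Av_n|$, so (9) gives
$$\tfrac12\tfrac d{dt}\|v_n\|^2=\|v_n\|^4-|Av_n|^2\le0 .$$
The inequality shows that $\|v_n\|\le R$. Integrating the equality then gives $\int_0^T|Av_n|^2dt\le\frac12R^2+TR^4$. So every $v_n$ satisfies (5).

**Passage to the limit.** By (5) and (7), the derivatives $v_n'$ are bounded in $L^2(0,T;H)$, so the $v_n$ are equicontinuous in $H$. They take values in the set $\{f\in V:\|f\|\le R\}$. This set is compact in $H$, since it is closed and $|f-P_lf|\le R/l$ on it.

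By Arzelà–Ascoli, a subsequence converges in $C([0,T];H)$ to some $v$. Fatou's lemma, applied to the Fourier coefficients, shows that $v$ satisfies (5). Being continuous in $H$ and bounded in $V$, the path $v$ is weakly continuous in $V$. Thus $v\in\mathcal E$. Moreover, by (5) and (6), along the subsequence
$$\int_0^T\|v_n-v\|^2dt\le\sup_{t\le T}|v_n-v|\int_0^T|A(v_n-v)|\,dt\longrightarrow0 .$$

Fix a trigonometric polynomial $\phi\in H$. The expression
$$\langle F(f),\phi\rangle=-\langle f,A\phi\rangle+b(f,\phi,f)+\|f\|^2\langle f,\phi\rangle$$
is Lipschitz in $f$, for the norm of $V$, on bounded subsets of $V$. We may therefore pass to the limit in
$$\langle v_n(t),\phi\rangle=\langle u_0,\phi\rangle+\int_0^t\langle F(v_n),\phi\rangle\,ds,$$
which holds for all large $n$. Such $\phi$ are dense in $H$, so $v$ solves (3).

**Continuity in $V$.** By (3),
$$\|P_nv(t)\|^2=\|P_nu_0\|^2+2\int_0^t\langle F(v),P_nAv\rangle\,ds .$$
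Both $F(v)$ and $Av$ lie in $L^2(0,T;H)$. Letting $n\to\infty$ gives
$$\|v(t)\|^2=R^2+2\int_0^t\langle F(v),Av\rangle\,ds,$$
which is continuous in $t$. A weakly continuous path in a Hilbert space with continuous norm is continuous, so $v\in C([0,T];V)$. ∎

## 6. Proof of the theorem

Let $v$ be given by Lemma 2 and put $u(t)=\tau_{X_t}v(t)$, which is (4). This process is adapted and continuous in $V$, hence progressively measurable. It satisfies (5) because translations are isometries, and it solves (1) by Lemma 1.

Let $\tilde u$ be any solution of (1). By Lemma 1, almost every path of $\tau_{-X_t}\tilde u(t)$ solves (3), and so equals $v$ by Lemma 2. Hence, almost surely, $\tilde u(t)=u(t)$ for all $t$.

Finally, by (8), identity (12) holds for any solution of (3) in place of $v_n$. So $|u_0|=1$ implies $|u(t)|=|v(t)|=1$ for all $t$. ∎

## 7. Two remarks

**Remark 1 (the condition $|u_0|\le1$ is sharp).** Suppose that $|u_0|>1$ and that (1) has a solution on $[0,T]$. By Lemma 1, (3) has a solution $v$. Put $y=|v|^2$. Then $y>1$ by (12), and $y'\ge2y(y-1)$ by (6) and (8). It follows that $(1-1/y)'\ge2(1-1/y)$, so
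$$e^{2T}\big(1-|u_0|^{-2}\big)\le1-1/y(T)<1 .$$
This bounds $T$. Thus, for $u_0\in V$, equation (1) is solvable for every $T$ if and only if $|u_0|\le1$.

**Remark 2 (an invariant measure).** The final remark of [1] leaves open the existence of an invariant measure. Formula (4) provides one. The field $e(x)=(\sqrt2\,\pi)^{-1}(\sin x_2,0)$ satisfies $|e|=1$ and $F(e)=0$, so the solution starting at $\tau_ae$ is $\tau_{a+X_t}e$. If $a$ is uniformly distributed on $\mathbb T^2$ and independent of $W$, then $a+X_t$ is also uniform. Hence the law of $\tau_ae$ is an invariant probability measure on $\{f\in V:|f|=1\}$.

## References

1. Z. Brzeźniak and G. Dhariwal, *Stochastic constrained Navier–Stokes equations on $\mathbb T^2$*, J. Differential Equations 285 (2021); arXiv:1701.01385. Statements and numbering here refer to the arXiv version.
2. Z. Brzeźniak, G. Dhariwal and M. Mariani, *2D constrained Navier–Stokes equations*, J. Differential Equations 264 (2018), 2833–2864.
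3. G. Dhariwal, *A study of constrained Navier–Stokes equations and related problems*, PhD thesis, University of York, 2017.
4. U. Manna and A. A. Panda, *Well-posedness and large deviations for 2D stochastic constrained Navier–Stokes equations driven by Lévy noise in the Marcus canonical form*, J. Differential Equations 302 (2021).
5. S. Satpathi, *Optimal control of the 2D constrained Navier–Stokes equations*, arXiv:2307.06134.
6. M. T. Mohan, *Optimal control of 2D Navier–Stokes equations with constraints of finite codimension*, arXiv:2610.00249.
7. H. Doss, *Liens entre équations différentielles stochastiques et ordinaires*, Ann. Inst. H. Poincaré Sect. B 13 (1977), 99–125.
8. H. J. Sussmann, *On the gap between deterministic and stochastic ordinary differential equations*, Ann. Probab. 6 (1978), 19–41.
9. H. Kunita, *Stochastic Flows and Stochastic Differential Equations*, Cambridge University Press, 1990.
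10. M. Hofmanová, J.-M. Leahy and T. Nilssen, *On the Navier–Stokes equation perturbed by rough transport noise*, arXiv:1710.08093.
11. D. Breit, A. Prohl and J. Wichmann, *Numerical analysis of the stochastic Navier–Stokes equations*, arXiv:2508.05564.
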